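\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\ca}{{\cal A}}
\newcommand{\cb}{{\cal B}}
\newcommand{\cd}{{\cal D}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cg}{{\cal G}}
\newcommand{\cq}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cx}{{\cal X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\it Proof}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title{\bf One solution, one force: recovering the white noise forcing of Burgers and Hamilton-Jacobi equations from a single snapshot}
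\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper studies inviscid Burgers and Hamilton-Jacobi equations on a torus of any dimension, forced by finitely many white noises on a semi-infinite time interval. For a generic smooth forcing potential, the stationary solution, observed at one time on an arbitrarily small open set, almost surely determines the entire history of the noise. Consequently the Bayesian posterior for the Wiener prior is consistent, and the stationary Markov process is deterministic backward in time, in spite of the shocks.
\end{abstract}

\section{Introduction}
In a Bayesian inverse problem, an unknown $x$ with a prior law $\mu_0$ is inferred from noisy observations $y=\cg(x)+\sigma$ (\cite{Stuart,CDRS}). Hoang \cite{Hoang} posed this problem for the white noise forcing of the inviscid Burgers and Hamilton-Jacobi equations on a semi-infinite time interval, the solution being observed at finitely many times. He proved that the posterior is well defined and locally Lipschitz in the data. Mishra et al.\ \cite{MORW} and Dashti and Duong \cite{DD} prove well-posedness for other inverse problems for conservation laws. Such results do not tell whether the forcing can be recovered, that is, whether the posterior approaches the true noise as the observations accumulate. This is the question that we address.

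Nickl and Titi \cite{NT} prove posterior consistency for the initial condition of the two dimensional Navier-Stokes equation. Their proof uses backward uniqueness, which fails in the presence of shocks. Colombo and Perrollaz \cite{CP} and Esteve and Zuazua \cite{EZ} describe the large sets of initial data that produce one and the same profile. Driving noises have been recovered from observations over a whole time interval, by Bailleul and Diehl \cite{BD} for rough differential equations and in \cite{KPZ} for the KPZ fixed point. One observation time need not suffice even for a linear equation. For $\partial_tu=\partial_x^2u+f(x)\dot W$ on the circle, with $f$ of mean zero, the stationary solution at time $0$ is a function of the integrals $\int_{-\infty}^0e^{4\pi^2k^2s}dW(s)$, $k\ge1$. By M\"untz's theorem these never determine $W$.

E et al.\ \cite{EKMS} and Iturriaga and Khanin \cite{IK} proved the ``one force, one solution'' principle for the periodic Burgers equation: almost every history $W$ of the noise determines a unique stationary solution $u^W$ with a given mean. We prove the converse. For a generic forcing potential, in any dimension and for any finite number of Brownian motions, there is a set of paths of full Wiener measure on which
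\[
u^W(\cdot,0)=u^{W'}(\cdot,0)\ \mbox{ on some nonempty open set}\quad\Longrightarrow\quad W=W'\ \mbox{ on }(-\infty,0].
\]
It follows that the posterior of \cite{Hoang} converges to the Dirac mass at the true noise, even when all the observations are made at one time in a small window. It also follows that the stationary process can be run backward deterministically, and that it does not mix in total variation. We know of no earlier identifiability result for this problem.

Genericity is meant in the sense of Baire, as in Ma\~n\'e \cite{Mane}, and the conditions on the potential are explicit (Assumption \ref{assum}). They exclude real analytic potentials, for which the question remains open. We obtain no rate of convergence, and we treat only the periodic case.

The proof uses the fact that a generic potential contains very weak oscillations at widely separated frequencies. Each of these is transported along the minimizers and leaves a small random pattern in the snapshot. The statistics of the patterns give the time that a minimizer and its Jacobian spend in each region, and we reconstruct the minimizers from this information. Placing countably many experiments in one measurement is an idea used by Helin et al.\ \cite{HLO} for the wave equation. We also need hyperbolicity of the minimizers. This was proved in \cite{EKMS,BK} in one dimension, and by Khanin and Zhang \cite{KZ} and Iturriaga et al.\ \cite{IKZ} for kicked forcing in any dimension, under nondegeneracy conditions that exclude a single Brownian motion. We prove the version that we need. The use of concavity with respect to the noise comes from these works.

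Section 2 recalls a criterion for posterior consistency. Section 3 introduces the equations, the assumption on the potential and the observations. Section 4 recovers the forcing; the main results are Theorems \ref{thm:main} and \ref{thm:post} and Corollary \ref{cor:rev}. Section 5 contains the technical proofs.

We write $c$ for constants that do not depend on the noise, and $C$ for constants that may depend on it and on the point considered. Curves in $\IT^d=\IR^d/\IZ^d$ are lifted to $\IR^d$ when they are added or subtracted. The first coordinate vector of $\IR^d$ or $\IR^m$ is $e_1$.

\section{Posterior consistency in measure spaces}
Let $X$ be a Polish space with a prior $\mu_0$, and let $\cg_i:X\to\IR$ be Borel functions. We observe $y_i=\cg_i(x)+\sigma_i$, $i\ge1$, where $(\sigma_i)$ is a centred Gaussian sequence independent of $x$ whose first $n$ terms have an invertible covariance $\Sigma_n$. The posterior given $y_1,\ldots,y_n$ is (\cite{CDRS,Hoang})
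\[
\frac{d\mu^y_n}{d\mu_0}(x)\propto\exp\Big(-\frac12\big|\Sigma_n^{-1/2}(y_i-\cg_i(x))_{i\le n}\big|^2\Big).
\]
It is called consistent if, for $\mu_0$-almost every true value $x$, almost surely $\mu_n^y\to\delta_x$ weakly. The following criterion is due to Doob \cite{Doob}.

\begin{theorem}\label{thm:Doob}
Let $S$ be a Borel map from $X$ to a Polish space, injective on a Borel set of full measure. If $S(x)$ is almost surely a measurable function of $(y_i)_{i\ge1}$, then the posterior is consistent.
\end{theorem}
\pf An injective Borel map between standard Borel spaces has a Borel inverse on its range. So $x$ is almost surely a function of $(y_i)$. By martingale convergence, $\int g\,d\mu_n^y\to g(x)$ almost surely for each bounded continuous $g$. Apply this to a countable convergence determining family.\qed

\section{Inverse problems for equations with white noise forcing}
\subsection{Stochastic Burgers and Hamilton-Jacobi equations}
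Fix $d,m\ge1$, $b\in\IR^d$ and $F=(F_1,\ldots,F_m)\in C^5(\IT^d;\IR^m)$. Let $\cx$ be the space of continuous $W:(-\infty,0]\to\IR^m$ with $W(0)=0$, with the locally uniform topology and the Wiener measure $\mu_0$. We consider
\begin{equation}\label{eq:HJ}
\partial_t\phi+\tfrac12|\nabla\phi|^2+F(x)\cdot\dot W(t)=0,\qquad\phi(x,t)=b\cdot x+\psi(x,t),
\end{equation}
with $\psi$ periodic in $x$. The gradient $u=\nabla\phi$ solves the Burgers equation
\[
\partial_tu+(u\cdot\nabla)u=-\sum_j\nabla F_j(x)\dot W_j(t).
\]
The action of a curve $\gamma:[s,t]\to\IT^d$ is
\[
\ca_{s,t}(\gamma)=\int_s^t\big(\tfrac12|\dot\gamma|^2-b\cdot\dot\gamma\big)d\tau-\int_s^tF(\gamma)\cdot dW.
\]
Integrals against $W$ are defined by integration by parts. A curve is a minimizer over $[s,t]$ if it minimizes the action among curves with the same end points in $\IT^d$. It then solves
\begin{equation}\label{eq:EL}
d\dot\gamma=-\sum_j\nabla F_j(\gamma)\,dW_j.
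\end{equation}
On an interval starting at $s$, put $w=W-W(s)$ and $p=\dot\gamma+\sum_jw_j\nabla F_j(\gamma)$. Then \eqref{eq:EL} is the ordinary differential system
\begin{equation}\label{eq:ODE}
\dot\gamma=p-\sum_jw_j\nabla F_j(\gamma),\qquad\dot p=\sum_jw_j\nabla^2F_j(\gamma)\dot\gamma.
\end{equation}

\begin{theorem}[\cite{IK}, Theorem 1]
For almost all $W$ there is a function $\psi$ on $\IT^d\times(-\infty,0]$, unique up to an additive constant, such that
\[
\psi(x,t)=\min_{\gamma(t)=x}\{\psi(\gamma(s),s)+\ca_{s,t}(\gamma)\}\quad\mbox{for all }s<t\le0.
\]
Modulo constants, $\psi(\cdot,t)$ is the uniform limit as $s\to-\infty$ of the solutions with zero data at time $s$.
\end{theorem}
This defines the stationary solutions $\phi=\phi^W$ and $u=u^W$. In particular $u(\cdot,t)$ depends only on the increments of $W$ before $t$. By a one-sided minimizer we mean a curve on $(-\infty,t]$ that attains the above minimum over each finite subinterval. At least one ends at each point $(x,t)$.

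For a unit interval $I$, let $\omega_I=1+\operatorname{osc}_IW$. Integration by parts gives $|\int_Ig\cdot dW|\le c\,\omega_I\|g\|_{W^{1,1}(I)}$, and the same holds for integrals over subintervals. So the action $\ca_I$ over $I$ is a $C^4$ function on $H^1(I)$, and
\begin{equation}\label{eq:DA}
\|D^r\ca_I(\gamma)\|\le c\,\omega_I(1+\|\dot\gamma\|_{L^2(I)}),\qquad1\le r\le4.
\end{equation}
Comparison with a straight line, together with \eqref{eq:EL}, gives the following bounds (\cite{Hoang}, section 4.3). For a minimizer over $I=[t-1,t]$,
\begin{equation}\label{eq:vel}
\sup_I|\dot\gamma|\le c\,\omega_I^2,\qquad\operatorname{Lip}\psi(\cdot,t)\le c\,\omega_I^2.
\end{equation}
Almost surely, for all such $I$, we have $\omega_I\le C\sqrt{\log(2+|t|)}$, and the $\frac13$-H\"older seminorm of $W$ on $I$ is at most $C(1+|t|)$. We consider only these paths.

\subsection{The forcing potential}
\begin{assumption}\label{assum}
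(i) $F_1$ attains its maximum at only one point $x^+$ and its minimum at only one point $x^-$. Among the vectors congruent to $x^--x^+$ modulo $\IZ^d$, only one, $v^*$, is closest to $b$. The $2d$ functions $\partial_iF_1(x^++rv^*)$ and $r\,\partial_iF_1(x^++rv^*)$ of $r\in[0,1]$ are linearly independent.

(ii) For all nonzero $k\in\IZ^d$ and $\lambda\in\IR^m$, $k\cdot\nabla(\lambda\cdot F)\ne0$ almost everywhere.

(iii) For each nonzero $k\in\IZ^d$ and each real trigonometric polynomial $\chi$ with rational coefficients, there are integers $N_n\to\infty$, numbers $\ep_n$, and $\IR^m$-valued trigonometric polynomials $P_n$ of degree $N_n^{o(1)}$ such that
\[
e^{-\log^2N_n}\le\ep_n\le N_n^{-10},\qquad
\big\|F-P_n-\ep_n\chi(x)\cos(2\pi N_nk\cdot x)\,e_1\big\|_{C^3}<\ep_n/N_n.
\]
\end{assumption}

\begin{proposition}\label{prop:generic}
For $5\le r\le\infty$, Assumption \ref{assum} holds on a dense $G_\delta$ subset of $C^r(\IT^d;\IR^m)$.
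\end{proposition}
We prove this in section \ref{sec:generic}. For an example, let $d=m=1$, $b\notin\IZ$ and $N_n=2^{n!}$. List the pairs $(k_n,\chi_n)$ so that each occurs infinitely often and $|k_n|$, $\deg\chi_n$, $\sup|\chi_n|$ are at most $n$. For large $n_0$, the smooth potential
\[
F(x)=\cos2\pi x+\sum_{n\ge n_0}N_n^{-n}\chi_n(x)\cos(2\pi N_nk_nx)
\]
satisfies the assumption. Indeed, (i) and (ii) hold because $F$ is $C^2$-close to $\cos2\pi x$, and (iii) holds with the partial sums as $P_n$.

Assumption \ref{assum} is in force from now on, except in section \ref{sec:generic}.

\subsection{Bayesian inverse problems}\label{sec:obs}
Let $U$ be an open ball, however small. All observations are made at time $0$. Let $\sigma_0',\sigma_1',\ldots$ be independent, identically distributed centred Gaussian variables of positive variance, independent of $W$. For the Hamilton-Jacobi equation, we take a dense sequence $(x_i)_{i\ge0}$ in $U$ and, as in \cite{Hoang}, observe
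\begin{equation}\label{eq:obsHJ}
y_i=\phi(x_i,0)-\phi(x_0,0)+\sigma_i'-\sigma_0'.
\end{equation}
For the Burgers equation, we take a dense sequence $(g_i)$ in the unit ball of $L^2(U;\IR^d)$ and observe
\begin{equation}\label{eq:obsB}
y_i=\int_Ug_i(x)\cdot u(x,0)\,dx+\sigma_i'.
\end{equation}
The unknown is $W\in\cx$, with the prior $\mu_0$.

\section{Recovery of the forcing}
\subsection{Regularity of the minimizers}
Let $I_n=[-n-1,-n]$ and $\Lambda(T)=\exp(\log^3(2+T))$. Let $\cb$ be the Banach space of functions $\zeta:(-\infty,0]\to\IR^d$ with
\[
\|\zeta\|_\cb=\sup_{n\ge0}e^{n^{1/3}}\|\zeta\|_{H^1(I_n)}<\infty.
\]
\begin{proposition}\label{prop:reg}
For each $x_0$ and almost all $W$, there is a neighbourhood $V$ of $x_0$ with the following properties.

(a) For $x\in V$, exactly one one-sided minimizer $\gamma_x$ ends at $(x,0)$. The map $x\mapsto\gamma_x-\gamma_{x_0}$ is $C^2$ from $V$ to $\cb$.

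(b) For $x\in V$ and $s\le0$, the matrix $J_x(s)=D_x\gamma_x(s)$ is invertible, and $\nabla\phi(\gamma_x(s),s)=\dot\gamma_x(s)$.

(c) The second variation $\cq$ of the action at $\gamma_{x_0}$ satisfies
\[
\|\zeta\|_{H^1}^2\le CT\Lambda(T)\,\cq(\zeta)\quad\mbox{for all }T\ge1,\ \zeta\in H_0^1[-T,0].
\]
\end{proposition}
The proof occupies sections \ref{sec:block}--\ref{sec:reg}. We call $x_0$ \emph{regular} for $W$ when the conclusion holds. Let $\cR$ be the union of the neighbourhoods $V$ of the regular points. By Fubini's theorem, for almost all $W$, almost every point is regular, so the open set $\cR$ has full measure. By (a) and \eqref{eq:ODE}, $\gamma_x(s)$ is $C^1$ in $(x,s)\in\cR\times(-\infty,0]$, and $J_x(s)$ is $C^1$ in $s$. Moreover
\begin{equation}\label{eq:Jdecay}
J_x(s)\to0\ \mbox{ as }s\to-\infty,\mbox{ locally uniformly in }x\in\cR.
\end{equation}

\subsection{The small scales of a snapshot}
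Fix $k$ and $\chi$, with $N_n,\ep_n,P_n$ as in Assumption \ref{assum}(iii). A \emph{filter} is a real even function $\beta$ on $\IR^d$ such that $|\beta(z)|\le c_1e^{-c_2|z|^{1/2}}$ for some $c_1,c_2>0$, and $\hat\beta(\xi)=\int\beta(z)e^{2\pi i\xi\cdot z}dz$ has compact support in $\IR^d\setminus\{0\}$. Mollifying with an even Gevrey bump function shows that the functions $\hat\beta$ approximate every even function in $C_c(\IR^d\setminus\{0\})$. For a function $f$ defined near $y$, let
\[
Y_n[f](y)=-\frac1{\ep_n}\int_{|z|\le N_n^{1/10}}\big(f(y+z/N_n)-f(y)\big)\beta(z)\,dz.
\]
For $x\in\cR$ we put
\begin{align*}
a_{x,t}(s)&=\chi(\gamma_x(s))\,\hat\beta\big((J_x(s)J_x(t)^{-1})^\top k\big),\\
dM^n_x(s)&=\cos\big(2\pi N_nk\cdot\gamma_x(s)\big)\,dW_1(s).
\end{align*}
The function $a_{x,t}$ is $C^1$, and vanishes for large negative $s$ by \eqref{eq:Jdecay}.

\begin{lemma}\label{lem:response}
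If $x$ is regular, then for every $t\le0$,
\[
Y_n[\phi(\cdot,t)](\gamma_x(t))-\int_{-\infty}^ta_{x,t}\,dM_x^n\to0\quad\mbox{as }n\to\infty.
\]
\end{lemma}
This is a pathwise statement, proved in section \ref{sec:response}. We next find the limit of $M^n_x$. Some care is needed because $\gamma_x$ is not adapted. Let ${\bf P}=\mu_0\otimes dx$ on $\cx\times\IT^d$.

\begin{lemma}\label{lem:clt}
Fix $T>0$, and regard $M^n=M^n_x$ as a function on $[-T,0]$ vanishing at $-T$.

(a) ${\bf P}$-almost surely, $k\cdot\dot\gamma_x(s)\neq0$ for almost all $s\in[-T,0]$.

(b) For every random element $Z$ of a Polish space, defined on $\cx\times\IT^d$, the pair $(Z,M^n)$ converges in law to $(Z,B/\sqrt2)$. Here $B$ is a Brownian motion independent of $Z$.

(c) ${\bf P}$-almost surely, every continuous function on $[-T,0]$ vanishing at $-T$ is the uniform limit of a subsequence of $M^n$.
\end{lemma}
\pf For almost every $q\in\IT^d$, let $\eta_q$ solve \eqref{eq:EL} on $[-T,0]$ with initial position $q$ and initial velocity $\nabla\phi(q,-T)$. Under $\mu_0\otimes dq$, it is adapted to the filtration generated by $q$ and the past increments of $W$. For $x\in\cR$ we have $\gamma_x=\eta_q$ with $q=\gamma_x(-T)$. The map $x\mapsto q$ is a local diffeomorphism on $\cR$, and it is injective since $x=\eta_q(0)$. It therefore identifies $\bf P$ with a measure that is absolutely continuous with respect to $\mu_0\otimes dq$.

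The occupation times formula for the martingale $k\cdot\dot\eta_q$ gives, almost surely,
\[
\int_{-T}^0{\bf 1}\{k\cdot\dot\eta_q=0\}\sum_j\big(k\cdot\nabla F_j(\eta_q)\big)^2ds=0.
\]
Each map $x\mapsto\gamma_x(s)$ is a local diffeomorphism on $\cR$. So by Assumption \ref{assum}(ii), $k\cdot\nabla F_1(\gamma_x(s))\neq0$ for almost all $(x,s)$. This proves (a).

Let $\varphi(s)=k\cdot\eta_q(s)$ when $k\cdot\dot\eta_q(s)\ne0$, and $\varphi(s)=s$ otherwise. The It\^o integral $\tilde M^n=\int_{-T}^\cdot\cos(2\pi N_n\varphi)\,dW_1$ equals $M^n$ $\bf P$-almost surely, by (a). The image of Lebesgue measure under $\varphi$ is absolutely continuous. By the Riemann-Lebesgue lemma,
\[
\langle\tilde M^n\rangle_s\to(s+T)/2,\qquad\langle\tilde M^n,W_j\rangle_s\to0.
\]
Apply the martingale central limit theorem (\cite{EK}, Theorem 7.1.4) conditionally on $q$ and the increments before $-T$. It shows that under $\mu_0\otimes dq$, the triple $(q,W,\tilde M^n)$ converges in law to $(q,W,B/\sqrt2)$, with $B$ independent of $(q,W)$. Since $(q,W)$ does not depend on $n$, continuous test functions of it may be replaced by integrable ones. This accounts for both $Z$ and the density of $\bf P$, and proves (b).

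Finally, let $O$ be an open ball of functions, and let $A$ be the event that $M^n\notin O$ for all $n\ge n_0$. Taking $Z={\bf 1}_A$ in (b) gives ${\bf P}(A)\,\IP(B/\sqrt2\in O)=0$. So ${\bf P}(A)=0$, and (c) follows by using countably many balls.\qed

In what follows, primes on $\gamma$, $J$ and $\cR$ refer to a second path $W'$.

\begin{proposition}\label{prop:occ}
There is a set of paths of full measure with the following property. If $W,W'$ belong to it and $u^W(\cdot,0)=u^{W'}(\cdot,0)$ almost everywhere in an open set $U$, then
\begin{equation}\label{eq:occ}
\int_{-\infty}^0\Theta\big(\gamma_x(s),J_x(s)^\top k\big)ds=\int_{-\infty}^0\Theta\big(\gamma'_x(s),J'_x(s)^\top k\big)ds.
\end{equation}
This holds for all $x\in U\cap\cR\cap\cR'$, all nonzero $k\in\IZ^d$, and all bounded Borel $\Theta$ that have compact support in $\IT^d\times(\IR^d\setminus\{0\})$ and are even in the second variable.
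\end{proposition}
\pf We may take $U$ from a countable base of balls. Let $U_1$ be the concentric ball of half the radius. Fix $k,\chi,\beta$ and write $Y_n=Y_n[\phi(\cdot,0)](x)$. Integration by parts shows that $\int a\,dM$ is continuous in $(a,M)\in C^1\times C$. Apply Lemmas \ref{lem:response} and \ref{lem:clt}(b) on the event that $a_{x,0}$ is supported in $[-T,0]$, and let $T\to\infty$. We obtain
\[
\cos Y_n\rightharpoonup\exp\Big(-\frac14\int_{-\infty}^0a_{x,0}(s)^2ds\Big)\quad\mbox{weakly in }L^2(\cx\times U_1).
\]
For large $n$, the left side is a measurable function of $x$ and $u(\cdot,0)|_U$. Such functions form a closed subspace, so the limit is one of them.

Hence, for $W,W'$ in a set of full measure, \eqref{eq:occ} holds for almost every $x\in U_1$ with $\Theta(y,\xi)=\chi(y)^2\hat\beta(\xi)^2$. Countably many functions of this form determine an even Radon measure on $\IT^d\times(\IR^d\setminus\{0\})$. For continuous $\Theta$, both sides of \eqref{eq:occ} are continuous in $x\in\cR\cap\cR'$, by \eqref{eq:Jdecay}. The conclusion follows.\qed

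Occupation measures do not record the order in which a curve is traversed. The next result will allow us to recover this order.

\begin{proposition}\label{prop:loop}
For almost all $W$, the following holds for all $s<t\le0$, all $\lambda\in\IR$ and all nonempty open $V\subset\cR$.

(a) It is impossible that $\gamma_x(t)=\gamma_x(s)$ and $\dot\gamma_x(t)=\lambda\dot\gamma_x(s)$ for all $x\in V$.

(b) It is impossible that $\dot\gamma_x(t)=0$ for all $x\in V$.
\end{proposition}
\pf Take $\chi=1$, $k=e_1$ and a filter with $\hat\beta(e_1)\ne0$. Then $a_{x,t}(t)\ne0$. Choose a regular $x\in V$ at which Lemma \ref{lem:clt}(c) holds for every integer $T$.

Suppose that the identities in (a) hold. Then $J_x(t)=J_x(s)$, so $a_{x,t}=a_{x,s}$. Also $\nabla\phi(\cdot,t)=\lambda\nabla\phi(\cdot,s)$ near $\gamma_x(t)$. Thus $Y_n[\phi(\cdot,t)]=\lambda Y_n[\phi(\cdot,s)]$ at this point for large $n$. By Lemmas \ref{lem:response} and \ref{lem:clt}(c),
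\[
\int_{-\infty}^ta_{x,t}\,dh=\lambda\int_{-\infty}^sa_{x,t}\,dh
\]
for every continuous function $h$. This fails when $h$ is constant before $s$ and $\dot h=a_{x,t}$ on $[s,t]$. In case (b), $\phi(\cdot,t)$ is constant near $\gamma_x(t)$. The left side above then vanishes for every $h$, which is again false.\qed

\subsection{Uniqueness of the forcing}
Let $\cx_0$ be a Borel set of full measure on which almost every point is regular, Lemma \ref{lem:clt}(a) holds with $k=e_1$ for all $T$ and almost all $x$, and Propositions \ref{prop:occ} and \ref{prop:loop} hold. Suppose that $W,W'\in\cx_0$ and that $u^W(\cdot,0)=u^{W'}(\cdot,0)$ almost everywhere in a nonempty open set $U$. Fix a ball $V$ whose closure lies in $U\cap\cR\cap\cR'$.

We use the following observation several times. Let $\gamma^1,\gamma^2$ each be one of the families $\gamma,\gamma'$, and let $r$ be a $C^1$ function on a ball. Suppose that on this ball
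\begin{equation}\label{eq:match}
\gamma^2_x(r(x))=\gamma_x^1(s),\qquad J^2_x(r(x))=\pm J^1_x(s),\qquad\dot\gamma_x^2(r(x))\ne0.
\end{equation}
\emph{Then the sign is $+$ and $r$ is constant.} Indeed, differentiating the first identity gives $J^1_x(s)-J_x^2(r)=\dot\gamma_x^2(r)\otimes\nabla r$. If the sign were $-$, the invertible matrix $2J^1_x(s)$ would have rank one, so $d=1$. But in dimension one all the Jacobians are positive. So the sign is $+$ and $\nabla r=0$.

\begin{lemma}\label{lem:trace}
For each $x\in V$ and $t\le0$ there is $s\le0$ with
\[
\gamma_x(s)=\gamma_x'(t),\qquad J_x(s)=J'_x(t),\qquad\dot\gamma_x(s)=\pm\dot\gamma_x'(t).
\]
\end{lemma}
\pf By \eqref{eq:Jdecay} and continuity, it suffices to find one such $(x,t)$ in each small box $O\subset V\times(-\infty,0)$. Choose $\kappa>0$ with $|J'_x(t)^\top k|\ge2\kappa|k|$ for all $k$ and $(x,t)\in O$. Then choose $T$ with $\|J_x(s)\|,\|J'_x(s)\|<\kappa$ for $s\le-T$ and $x\in V$.

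Let $\theta_x,\theta_x'$ be the first coordinates of $\gamma_x,\gamma_x'$, with values in $\IR/\IZ$. By Lemma \ref{lem:clt}(a), $\dot\theta_x'(t)\ne0$ somewhere in $O$. By Sard's theorem for $C^1$ functions of one variable, we can change $t$ so that $\theta'_x(t)$ is a regular value of both $\theta_x$ and $\theta_x'$ on $[-T,0]$, and is not their value at an end point. Shrink $O$ around this point. The solutions $s\in[-T,0]$ of $\theta_x(s)=\theta'_x(t)$ are then finitely many $C^1$ functions $s_i(x,t)$, with $\partial_ts_i\neq0$. Likewise, the solutions of $\theta'_x(s)=\theta'_x(t)$ are functions $s_j'(x,t)$, with $s_1'=t$. Put
\[
\Gamma_i=\big(\gamma_x(s_i),\pm J_x(s_i)\big),\qquad\Gamma_j'=\big(\gamma'_x(s'_j),\pm J'_x(s'_j)\big),
\]
the matrices being taken up to sign. Shrinking $O$ again, we may assume that any two of these functions agree either everywhere or nowhere in $O$.

Suppose that $\Gamma_i=\Gamma_j$ with $i\ne j$. Use $s=s_i$ as a coordinate in place of $t$, and write $s_j=r(x,s)$. By \eqref{eq:match}, $r$ does not depend on $x$. Differentiating $\gamma_x(r(s))=\gamma_x(s)$ gives $\dot r(s)\dot\gamma_x(r(s))=\dot\gamma_x(s)$, where $\dot r(s)\neq0$ and $r(s)\ne s$. This contradicts Proposition \ref{prop:loop}(a). So the $\Gamma_i$ are distinct, and likewise the $\Gamma_j'$.

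Now fix $(x,t)\in O$. Choose $k\in\IZ^d$ outside finitely many proper subspaces, so that those $\Gamma_i,\Gamma_j'$ which are distinct remain so when $\pm J$ is replaced by $\pm J^\top k$. In \eqref{eq:occ}, let $\Theta(y,\xi)$ be the indicator of a small neighbourhood of $(\gamma_x'(t),\pm J_x'(t)^\top k)$, multiplied by $(2h)^{-1}{\bf 1}\{|y_1-\theta_x'(t)|<h\}$. Only times in $[-T,0]$ contribute. As $h\to0$, the right side tends to $1/|\dot\theta_x'(t)|$. The left side tends to $1/|\dot\theta_x(s_i)|$ if some $\Gamma_i$ equals $\Gamma_1'$, and to $0$ otherwise.

Hence $\Gamma_i=\Gamma'_1$ for some $i$, and $|\partial_ts_i|=|\dot\theta_x'(t)/\dot\theta_x(s_i)|=1$. The identity $\Gamma_i=\Gamma'_1$ holds throughout $O$. By \eqref{eq:match}, $J_x(s_i)=J_x'(t)$. Differentiating $\gamma_x(s_i)=\gamma_x'(t)$ in $t$ gives $\dot\gamma_x(s_i)=\pm\dot\gamma_x'(t)$.\qed

\begin{lemma}\label{lem:continue}
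If $W=W'$ on $[\tau,0]$ for some $\tau\le0$, then $W=W'$ on $[\tau-\delta,0]$ for some $\delta>0$.
\end{lemma}
\pf For $x\in V$, the curves $\gamma_x$ and $\gamma_x'$ have the same position and velocity at time $0$. They therefore agree on $[\tau,0]$, and so do $J_x$ and $J_x'$. Call $x$ \emph{simple} if $\dot\gamma_x(\tau)\ne0$ and no $s\ne\tau$ satisfies
\begin{equation}\label{eq:double}
\gamma_x(s)=\gamma_x(\tau),\qquad J_x(s)=J_x(\tau),\qquad\dot\gamma_x(s)=\pm\dot\gamma_x(\tau).
\end{equation}

We claim that simple points are dense in $V$. By Proposition \ref{prop:loop}(b), every open subset of $V$ contains a ball $V_1$ on which some coordinate $\theta_x$ of $\gamma_x$ has $\dot\theta_x(\tau)\ne0$. A solution $s\neq\tau$ of \eqref{eq:double} is a nondegenerate solution of $\theta_x(s)=\theta_x(\tau)$. By the implicit function theorem, all such pairs $(x,s)$ lie on countably many graphs of $C^1$ functions $r$ over closed balls, with $r(x)\ne\tau$. The solutions $s=0$ are covered by a constant graph. Suppose that $V_1$ has no simple point. By Baire's theorem, \eqref{eq:double} then holds on some open ball with one function $s=r(x)$ and one sign. By \eqref{eq:match}, $r$ is constant there. This contradicts Proposition \ref{prop:loop}(a), and proves the claim.

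Let $x$ be simple, with $\dot\theta_x(\tau)\ne0$, and let $s(t)$ be given by Lemma \ref{lem:trace}. As $t\uparrow\tau$, $s(t)$ stays bounded by \eqref{eq:Jdecay}, and its limit points satisfy \eqref{eq:double}. So $s(t)\to\tau$, and $\dot\gamma_x(s(t))=+\dot\gamma_x'(t)$ for $t$ close to $\tau$. Thus $s(t)=\theta_x^{-1}(\theta_x'(t))$, with the local inverse near $\tau$, and its derivative is $1$. Hence $\gamma_x=\gamma_x'$ on a left neighbourhood of $\tau$.

By Assumption \ref{assum}(ii) and the claim, there are simple points $x_1,\ldots,x_m$ such that the $C^1$ matrix $A(s)=\big(\partial_1F_j(\gamma_{x_i}(s))\big)_{i,j}$ is invertible near $\tau$. Equation \eqref{eq:EL} gives $\int_t^\tau A\,d(W-W')=0$ for all $t<\tau$ close to $\tau$. Integrating $A^{-1}$ against this identity shows that $W-W'$ is constant there.\qed

The set of $\tau$ with $W=W'$ on $[\tau,0]$ is closed and contains $0$. From Lemma \ref{lem:continue} we therefore have:

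\begin{theorem}\label{thm:main}
Under Assumption \ref{assum}, there is a Borel set $\cx_0\subset\cx$ with $\mu_0(\cx_0)=1$ and the following property. If $W,W'\in\cx_0$ and $u^W(\cdot,0)=u^{W'}(\cdot,0)$ almost everywhere in some nonempty open set, then $W=W'$ on $(-\infty,0]$.
\end{theorem}

\subsection{Posterior consistency and time reversal}
\begin{theorem}\label{thm:post}
Under Assumption \ref{assum}, consider either of the observations \eqref{eq:obsHJ} and \eqref{eq:obsB}. For $\mu_0$-almost every forcing $W$, the posterior $\mu_n^y$ almost surely converges weakly to $\delta_W$ on $\cx$.
\end{theorem}
\pf For \eqref{eq:obsHJ}, average the $y_i$ along a subsequence on which $x_i\to x\in U$. By the law of large numbers, the averages converge to $\phi(x,0)-\phi(x_0,0)-\sigma_0'$. Doing so for countably many $x$ determines $u(\cdot,0)$ on $U$. For \eqref{eq:obsB}, averaging along a subsequence on which $g_i\to g$ gives $\int_Ug\cdot u(\cdot,0)\,dx$, with the same conclusion. Apply Theorems \ref{thm:Doob} and \ref{thm:main} with $S(W)=u^W(\cdot,0)|_U$.\qed

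Let $\mu$ be the law of $u(\cdot,0)$ in $L^1(\IT^d)$. It is the invariant measure of the Burgers equation with mean $b$. Let $P_t$ be the transition function.

\begin{corollary}\label{cor:rev}
Under Assumption \ref{assum}, $W\mapsto u^W(\cdot,0)$ is an isomorphism of probability spaces from Wiener space to $(L^1(\IT^d),\mu)$. For each $t>0$ there is a Borel map $\Psi_t$ with $u(\cdot,-t)=\Psi_t(u(\cdot,0))$ almost surely. For $\mu$-almost every $v$, the measures $P_t(v,\cdot)$ and $\mu$ are mutually singular.
\end{corollary}
\pf The map is injective on $\cx_0$, so it has a Borel inverse. This gives the first two assertions and shows that $\mu$ has no atoms. For $\mu$-almost every $v$, the measure $P_t(v,\cdot)$ is carried by $\Psi_t^{-1}\{v\}$. The $\mu$-measure of this set is $\mu(\{v\})=0$.\qed

\section{Proofs of technical results}
\subsection{Intervals on which the minimizers are observable}\label{sec:block}
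\begin{lemma}\label{lem:block}
There are $h_1,\ldots,h_{2d}\in H_0^1[1,2]$ with $\|\dot h_i\|_{L^2}=1$, and a nonempty bounded open set $E$ of continuous paths $w:[0,4]\to\IR^m$ with $w(0)=0$, with the following property. Put $L_i(\gamma)=\int_1^2F_1(\gamma)\dot h_i\,ds$. For any forcing $w\in E$, any two minimizers $\alpha,\gamma$ over $[0,3]$ satisfy
\[
\dist(\alpha(1),\gamma(1))+|\dot\alpha(1)-\dot\gamma(1)|\le c\max_i|L_i(\alpha)-L_i(\gamma)|.
\]
\end{lemma}
\pf The $2d$ functions in Assumption \ref{assum}(i) vanish at $r=0$, so they are linearly independent modulo constants. Subtract their means, normalize them, and call the results $\dot h_i(1+r)$.

Consider the map that sends $(\gamma(1),\dot\gamma(1))$ to $(L_i(\gamma))_i$, for solutions of \eqref{eq:EL}. If $w$ is constant on $[1,2]$, the solutions are straight lines there, and the derivative of the map at $(x^+,v^*)$ is invertible. By \eqref{eq:ODE}, there is a ball $D$ about $(x^+,v^*)$ on which the map is uniformly bi-Lipschitz whenever $\operatorname{osc}_{[1,2]}w$ is small. It remains to force $(\gamma(1),\dot\gamma(1))\in D$ for all minimizers.

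Up to terms that depend only on the end points, the action is
\begin{equation}\label{eq:gauge}
\int_0^3\Big(\tfrac12|\dot\gamma-b|^2+\sum_jw_j\nabla F_j(\gamma)\cdot\dot\gamma\Big)ds.
\end{equation}
For $w^*=M{\bf 1}_{[1,2]}e_1$, the second term integrates to $M(F_1(\gamma(2))-F_1(\gamma(1)))$. Comparison with a curve through $x^+$ and $x^-$ shows that the minimizers satisfy $\gamma(1)\to x^+$ and $\gamma(2)\to x^-$ as $M\to\infty$, uniformly in their end points. On $[1,2]$ they are straight lines, with a velocity that is closest to $b$ in its class modulo $\IZ^d$. This velocity therefore tends to $v^*$. Fix $M$ so that $(\gamma(1),\int_1^2\dot\gamma)\in D$ for all these minimizers.

Now let continuous, uniformly bounded paths $w^n$ converge to $w^*$ in $L^2[0,3]$ and uniformly on $[1,2]$. Their minimizers $\gamma_n$ are bounded in $H^1$. The second term in \eqref{eq:gauge} passes to weak limits, so every weak limit is a minimizer for $w^*$. By \eqref{eq:EL}, $\dot\gamma_n(1)-\int_1^2\dot\gamma_n\to0$. Hence $(\gamma_n(1),\dot\gamma_n(1))\in D$ for large $n$. So, for a small $\delta$, we can define $E$ by
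\[
\sup_{[0,4]}|w|<M+1,\qquad\|w-w^*\|_{L^2[0,3]}<\delta,\qquad\sup_{[1,2]}|w-w^*|<\delta.
\]
\qed

\subsection{Quadratic growth of the action}
Fix $x_0$, and let $\gamma$ be a one-sided minimizer ending at $(x_0,0)$. For a curve $\alpha$ on $[-T,0]$ with $\alpha(0)=x_0$, define the excess
\[
\ce_T(\alpha)=\psi(\alpha(-T),-T)+\ca_{-T,0}(\alpha)-\psi(x_0,0)\ge0.
\]
It is nondecreasing in $T$, and it is unchanged when $\alpha$ is prolonged backward by a one-sided minimizer. Let $H_c$ be the space of $H^1$ functions on $(-\infty,0]$ that have bounded support and vanish at $0$. The second variation at $\gamma$ is
\[
\cq(\zeta,\eta)=\int\dot\zeta\cdot\dot\eta\,ds-\sum_j\int\zeta\cdot\nabla^2F_j(\gamma)\eta\,dW_j,\qquad\cq(\zeta)=\cq(\zeta,\zeta).
\]
For $\zeta\in H_c$ and large $T$, we have $\ce_T(\gamma+r\zeta)=\frac12r^2\cq(\zeta)+o(r^2)$ as $r\to0$.

\begin{lemma}\label{lem:growth}
Almost surely, $\gamma$ is unique and the following hold.

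(a) Let $\zeta\in H^1[-T,0]$ with $\zeta(0)=0$ and $\sup|\zeta|\le\frac14$. For each $I=[t,t+1]\subset[-T,0]$,
\[
\|\zeta\|^2_{H^1(I)}\le C\Lambda(|t|)\,\ce_T(\gamma+\zeta).
\]
Consequently $\|\zeta\|_{H^1(I)}^2\le C\Lambda(|t|)\cq(\zeta)$ for all $\zeta\in H_c$.

(b) For all large $j$ there is a $1$-Lipschitz function $\vartheta_j$ with values in $[0,1]$, equal to $1$ on $(-\infty,-(j+1)^3]$ and to $0$ on $[-j^3,0]$, such that
\[
\int\dot\vartheta_j^2|\zeta|^2ds\le\tfrac1{16}\cq(\zeta)\quad\mbox{for all }\zeta\in H_c.
\]
\end{lemma}
\pf Call the block $[-4l,-4l+4]$, $l\ge1$, \emph{good} if the increments of $W$ on it form a path in $E$. These events are independent and have the same probability $p>0$. Let $h$ and $L$ be the translates of one pair $h_i,L_i$ to block $l$, and put
\[
g(r)=\min_\alpha\{\ce_{4l}(\alpha)-rL(\alpha)\}.
\]
Write $W=\tilde W+\xi he_1$, where $\xi=\int\dot h\,dW_1$ is a standard Gaussian variable independent of $\tilde W$. Modulo constants, $\psi(\cdot,-4l)$ depends only on $\tilde W$. Hence $g(r)=\tilde g(\xi+r)-\tilde g(\xi)$, where $\tilde g$ is concave, is $\|F_1\|_\infty$-Lipschitz, and depends only on $\tilde W$.

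Apply the Hardy-Littlewood maximal inequality to the measure $-\tilde g''$, whose mass is at most $2\|F_1\|_\infty$. Outside an event of probability $c/K$, it gives $g(r)\ge g'(0)r-Kr^2/4$ for all $r$. Optimizing in $r$, we get $(L(\alpha)+g'(0))^2\le K\ce_{4l}(\alpha)$ for all $\alpha$. Taking $\alpha=\gamma$ shows that $g'(0)=-L(\gamma)$. Thus there are random variables $K_l$ with $\IP(K_l>K)\le c/K$ such that, for all $2d$ functionals $L$ of the block,
\begin{equation}\label{eq:K}
|L(\alpha)-L(\gamma)|^2\le K_l\,\ce_{4l}(\alpha)\quad\mbox{for all }\alpha.
\end{equation}

Suppose that block $l$ is good, $t\ge-4l+3$ and $t\in[-T,0]$. Prolong $\alpha$ backward if necessary, and replace it on $[-4l,t]$ by a minimizer with the same end points. This does not increase the excess. By \eqref{eq:K} and Lemma \ref{lem:block}, the position and velocity of the new curve at time $-4l+1$ are within $c(K_l\ce_T(\alpha))^{1/2}$ of those of $\gamma$. Let $\Omega$ be the largest $\omega_I$ over unit intervals $I\subset[-4l,t]$. Gronwall's inequality for \eqref{eq:ODE}, with \eqref{eq:vel}, gives
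\begin{equation}\label{eq:point}
\dist(\alpha(t),\gamma(t))^2\le K_l\,e^{c(t+4l)\Omega^3}\ce_T(\alpha).
\end{equation}
By the Borel-Cantelli lemma, $K_l\le Cl^2$, and for each $t$ a good block can be found with $3\le t+4l\le C\log(2+|t|)$. Therefore
\begin{equation}\label{eq:sup}
\dist(\alpha(t),\gamma(t))^2\le C\exp\big(\log^{11/4}(2+|t|)\big)\ce_T(\alpha).
\end{equation}
In particular, $\gamma$ is unique.

For (a), let $\rho=\sup_I|\zeta|$, and let $\bar\zeta$ be the affine function on $I$ that agrees with $\zeta$ at the end points. The first variation of $\ca_I$ at $\gamma$ takes the same value on $\zeta$ and $\bar\zeta$. Since the excess of the modified curve is nonnegative, Taylor's formula gives
\[
\ce_T(\gamma+\zeta)\ge\ca_I(\gamma+\zeta)-\ca_I(\gamma+\bar\zeta)\ge\tfrac12\|\dot\zeta\|_{L^2(I)}^2-c\,\omega_I^3\big(\rho^2+\rho\|\dot\zeta\|_{L^2(I)}\big).
\]
Together with \eqref{eq:sup}, this proves the first estimate in (a). The second follows by scaling.

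For (b), let $n_j\asymp j^2$ be the number of blocks in $[-(j+1)^3,-j^3]$, and fix a small constant $\delta>0$. Almost surely, at least $pn_j/2$ of these blocks are good for all large $j$. The number of blocks with $K_l>\delta n_j$ has mean at most $c/\delta$. It exceeds $pn_j/4$ with probability at most $c/(\delta pn_j)$, which is summable in $j$. So for large $j$ there are $r_j\ge pn_j/4$ good blocks with $K_l\le\delta n_j$.

On the last unit interval of each of these blocks, \eqref{eq:point} and the boundedness of $E$ give $|\zeta|^2\le c\,\delta n_j\cq(\zeta)$. Let $\vartheta_j$ have slope $-1/r_j$ on these intervals and slope $0$ elsewhere. Then $\int\dot\vartheta_j^2|\zeta|^2\le(4c\delta/p)\cq(\zeta)$, and it suffices to choose $\delta$ small.\qed

\subsection{The linearized equation}
Let $\cd$ be the space of sequences $f=(f_n)$, $f_n\in H^1(I_n)^*$, with
\[
\|f\|_\cd=\sup_ne^{\frac32n^{1/3}}\|f_n\|<\infty.
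\]
We write $f(\eta)=\sum_nf_n(\eta|_{I_n})$.

\begin{lemma}\label{lem:linear}
For $v\in\IR^d$ and $f\in\cd$ there is a unique $\zeta=S(v,f)\in\cb$ with $\zeta(0)=v$ and $\cq(\zeta,\eta)=f(\eta)$ for all $\eta\in H_c$. The linear operator $S$ is bounded.
\end{lemma}
\pf We use the localization identity of Agmon type
\begin{equation}\label{eq:IMS}
\cq(\vartheta\zeta)=\cq(\zeta,\vartheta^2\zeta)+\int\dot\vartheta^2|\zeta|^2ds.
\end{equation}
Subtracting $v(1+s)_+$, we may assume that $v=0$. By Lemma \ref{lem:growth}(a), $|f(\eta)|\le C\|f\|_\cd\cq(\eta)^{1/2}$ on $H_c$. So the equation has a solution $\zeta\in H_0^1[-T,0]$, for test functions in this space, with $\cq(\zeta)^{1/2}\le C\|f\|_\cd$ uniformly in $T$.

Let $q_j=\cq(\vartheta_j\zeta)^{1/2}$. On the support of $\dot\vartheta_j$ we have $\zeta=\vartheta_{j-1}\zeta$. Hence \eqref{eq:IMS} and Lemma \ref{lem:growth} give
\[
q_j^2\le C\|f\|_\cd\,q_j\sum_{n\ge j^3}e^{-\frac32n^{1/3}}\Lambda(n+1)^{1/2}+\tfrac1{16}q_{j-1}^2.
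\]
For the first index $j$, the same holds with $\cq(\zeta)^{1/2}$ in place of $q_{j-1}$. Thus $q_j\le Ce^{-5j/4}\|f\|_\cd+\frac14q_{j-1}$. Since $\frac14<e^{-5/4}$, we get $q_j\le Ce^{-5j/4}\|f\|_\cd$.

For $(j+1)^3\le n<(j+2)^3$ we have $\zeta=\vartheta_j\zeta$ on $I_n$. So Lemma \ref{lem:growth}(a) gives $\|\zeta\|_\cb\le C\|f\|_\cd$, uniformly in $T$. A weak limit as $T\to\infty$ is the required solution.

If $\zeta\in\cb$ solves the problem with $v=0$ and $f=0$, then \eqref{eq:IMS} gives $\cq((1-\vartheta_j)\zeta)=\int\dot\vartheta_j^2|\zeta|^2\to0$. So $\zeta=0$.\qed

\subsection{Proof of Proposition \ref{prop:reg}}\label{sec:reg}
Part (c) follows by summing the estimate in Lemma \ref{lem:growth}(a). For $\zeta\in\cb$, let
\[
R(\zeta)_n=D\ca_{I_n}(\gamma+\zeta)-D\ca_{I_n}(\gamma)-D^2\ca_{I_n}(\gamma)\zeta.
\]
By \eqref{eq:DA} and \eqref{eq:vel}, the derivatives of $\ca_{I_n}$ near $\gamma$ are at most $C(1+n)$. Hence $R:\cb\to\cd$ is $C^2$, with $R(0)=0$ and $DR(0)=0$. For $x$ near $x_0$, the implicit function theorem gives a solution $\delta_x\in\cb$ of
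\[
\delta=S(x-x_0,-R(\delta)).
\]
It is $C^2$ in $x$ and satisfies $\|\delta_x\|_\cb\le C|x-x_0|$. The curve $\hat\gamma=\gamma+\delta_x$ solves \eqref{eq:EL} and ends at $x$.

We show that every one-sided minimizer $\alpha$ ending at $(x,0)$ equals $\hat\gamma$. Put $\zeta=\alpha-\hat\gamma$. By compactness and the uniqueness of $\gamma$, $\sup_{[-1,0]}|\zeta|<\frac14$ for $x$ close to $x_0$. Suppose that $\sup_{[-T,0]}|\zeta|\le\frac14$ for some $T\ge1$. Write $\ca=\ca_{-T,0}$, and let $\psi[\eta]$ stand for $\psi(\eta(-T),-T)$. We have
\begin{align*}
\ce_T(\gamma+\zeta)&=\psi[\gamma+\zeta]-\psi[\gamma]+\ca(\gamma+\zeta)-\ca(\gamma),\\
0&\ge\psi[\hat\gamma+\zeta]-\psi[\hat\gamma]+\ca(\hat\gamma+\zeta)-\ca(\hat\gamma),
\end{align*}
the second line because $\hat\gamma+\zeta=\alpha$ is minimizing. Subtract the second line from the first, and expand the actions in $\zeta$. The resulting terms are of three kinds.
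\begin{itemize}
\item The terms with $\psi$ are at most $CT|\delta_x(-T)|$, by \eqref{eq:vel}.
\item Since $\gamma$ and $\hat\gamma$ solve \eqref{eq:EL}, the first variations differ by $\dot\delta_x(-T)\cdot\zeta(-T)$. By \eqref{eq:EL}, $|\dot\delta_x(-T)|\le CT\|\delta_x\|_{H^1[-T,-T+1]}$.
\item The second order remainders differ by a third derivative of the action. On a unit interval $I=[t,t+1]$ this is at most $C|t|\,\|\delta_x\|_{H^1(I)}\|\zeta\|_{H^1(I)}^2$, by \eqref{eq:DA} and \eqref{eq:vel}.
\end{itemize}
Summing over unit intervals and using Lemma \ref{lem:growth}(a), we get, with $C$ independent of $T$,
\[
\ce_T(\gamma+\zeta)\le C|x-x_0|\big(e^{-T^{1/3}/2}+\ce_T(\gamma+\zeta)\big).
\]
For $x$ close to $x_0$, it follows that $\ce_T(\gamma+\zeta)\le C|x-x_0|e^{-T^{1/3}/2}$. By Lemma \ref{lem:growth}(a) again,
\[
\sup_{[-T,0]}|\zeta|^2\le C|x-x_0|\Lambda(T)e^{-T^{1/3}/2}<\tfrac1{16}.
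\]
By continuity in $T$, this holds for all $T\ge1$. Letting $T\to\infty$ gives $\zeta=0$, which proves (a).

For (b), suppose that $J_x(s)v=0$ with $s<0$. The function $\zeta=J_x(\cdot)v$ solves the linearization of \eqref{eq:EL} and belongs to $\cb$. So the second variation at $\gamma_x$ vanishes on $\zeta{\bf 1}_{(-\infty,s]}$. As $\gamma_x$ is minimizing, this quadratic form is nonnegative on the elements of $\cb$ that vanish at $0$. Therefore $\zeta{\bf 1}_{(-\infty,s]}$ also solves the linearized equation. It vanishes on $[s,0]$, hence identically. Thus $\zeta=0$ and $v=0$. Finally,
\[
\psi(\gamma_{x'}(s),s)-\psi(\gamma_x(s),s)=\lim_{T\to\infty}\big(\ca_{-T,s}(\gamma_{x'})-\ca_{-T,s}(\gamma_x)\big).
\]
Differentiating in $x'$ gives $\nabla\psi(\gamma_x(s),s)=\dot\gamma_x(s)-b$.\qed

\subsection{Proof of Lemma \ref{lem:response}}\label{sec:response}
We drop the index $n$ and write $\gamma=\gamma_x$, $G(y)=\chi(y)\cos(2\pi Nk\cdot y)$ and $T=\lceil\log^7N\rceil$. Then $T\Lambda(T)=N^{o(1)}$, and $e^{-(T-1)^{1/3}}\le\ep^3$ for large $N$. Let $\ca^P$ be the action on $[-T,t]$ with $F$ replaced by $P$. We split $\psi(\cdot,t)$ into a holomorphic part, which the filter removes, and the response to $G$.

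\medskip\noindent{\it The holomorphic part.} The polynomial $P$ is bounded and has degree $N^{o(1)}$. By Bernstein's inequality, its derivatives up to order four are $N^{o(1)}$ in a complex strip of width $N^{-o(1)}$. So on the ball of radius $N^{-1/4}$ about $\gamma$ in complex $H^1[-T,t]$, the function $\ca^P$ is holomorphic, and its first three derivatives are at most $N^{o(1)}$.

We have $\|F-P\|_{C^2}\le C\ep N^2$ and $\|F-P\|_{C^3}\le CN^{-7}$. Hence on $H_0^1[-T,t]$, the gradient of $\ca^P$ at $\gamma$ is at most $\ep N^3$. Its Hessian is bounded below by $N^{-o(1)}$, by Proposition \ref{prop:reg}(c). Let $y\in{\mathbb C}^d$ with $|y-\gamma(t)|\le N^{-1/2}$. By the contraction principle, $\ca^P$ has a unique critical point in the ball among the curves from $\gamma(-T)$ to $y$. Its critical value $H(y)$ is holomorphic in $y$, and $|H(y)-H(\gamma(t))|\le1$.

Now let $y=\gamma(t)+z/N$ with $z$ real and $|z|\le N^{1/10}$. Let $\alpha_z$ be the curve of the family in Proposition \ref{prop:reg} that passes through $(y,t)$. In $\cb$,
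\begin{equation}\label{eq:Taylor}
\alpha_z-\gamma=J_x(\cdot)J_x(t)^{-1}z/N+O(N^{-9/5}).
\end{equation}
Change $\alpha_z$ on $[-T,-T+1]$, by $O(\ep^3)$ in $H^1$, so that it starts at $\gamma(-T)$. Since $\alpha_z$ is critical for the true action, the gradient of $\ca^P$ at the modified curve, with fixed end points, is at most $\ep N^3$. With fixed end points, $\ca^P$ is uniformly convex on the real ball, with constant $N^{-o(1)}$. So its value at the modified curve differs from $H(y)$ by at most $N^{o(1)}(\ep N^3)^2=o(\ep)$.

The remainder $F-P-\ep Ge_1$ contributes at most $\ep N^{-1+o(1)}$ to the action. Using $\psi(y,t)=\psi(\alpha_z(-T),-T)+\ca_{-T,t}(\alpha_z)$ and \eqref{eq:vel}, we obtain, uniformly in $z$,
\begin{equation}\label{eq:split}
\psi(y,t)=\psi(\gamma(-T),-T)+H(y)-\ep\int_{-T}^tG(\alpha_z)\,dW_1+o(\ep).
\end{equation}

By Cauchy's estimates, the term of degree $j\ge1$ in the Taylor series of $H(\gamma(t)+z/N)$ is at most $(|z|/N^{1/2})^j$. On $|z|\le N^{1/10}$, the terms of degree above $10\log N$ sum to $O(\ep^2)$. All moments of $\beta$ vanish. So the integrals of the other terms against $\beta$ over $|z|\le N^{1/10}$ reduce to tail integrals, which are $O(e^{-N^{1/30}})$. The same applies to the constant terms and to $b\cdot y$. None of these contributes to the limit of $Y_n$.

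\medskip\noindent{\it The response.} Let $\xi(s)=(J_x(s)J_x(t)^{-1})^\top k$ and
\[
g(s)=G(\alpha_z(s))-\chi(\gamma(s))\cos\big(2\pi(Nk\cdot\gamma(s)+\xi(s)\cdot z)\big).
\]
By \eqref{eq:Taylor}, on each interval $I\subset[-T,t]$ of length at most one,
\[
\|g\|_\infty\le CN^{-4/5},\qquad\|\dot g\|_{L^1(I)}\le N^{1/5+o(1)}.
\]
Compare $W_1$ with its piecewise linear interpolant of mesh $1/N$, and use its $\frac13$-H\"older bound. This gives
\[
\Big|\int_Ig\,dW_1\Big|\le CT\big(N^{2/3}\|g\|_\infty+N^{-1/3}\|\dot g\|_{L^1(I)}\big)\le N^{-2/15+o(1)}.
\]
There are $N^{o(1)}$ intervals, so $\int_{-T}^tg\,dW_1\to0$ uniformly in $z$. Finally, as $\beta$ is even,
\[
\int_{\IR^d}\cos\big(2\pi(Nk\cdot\gamma+\xi\cdot z)\big)\beta(z)\,dz=\hat\beta(\xi)\cos(2\pi Nk\cdot\gamma).
\]
The part of this integral over $|z|>N^{1/10}$ is $O(e^{-N^{1/30}})$ in $W^{1,1}[-T,t]$. Substituting in \eqref{eq:split} proves the lemma.\qed

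\subsection{Proof of Proposition \ref{prop:generic}}\label{sec:generic}
It suffices to show that each of the three conditions holds on a countable intersection of open dense sets.

(i) On an open dense set, $F_1$ has unique nondegenerate points of maximum and minimum, and these depend continuously on $F$. The vector $v^*$ is unique when no coordinate of $x^--x^+-b$ lies in $\frac12+\IZ$. This condition is open. It is dense because $x^+$ can be moved by a diffeomorphism close to the identity.

Linear independence is also an open condition. For density, choose $2d$ distinct small numbers $r_i,r_i'>0$, $1\le i\le d$. Take a smooth function $G$ that vanishes near $x^\pm$ and whose gradient at $x^++r_iv^*$ and at $x^++r_i'v^*$ is the $i$th coordinate vector. The $2d$ functions formed from $G$ are linearly independent. So the Gram determinant of those formed from $F_1+\lambda G$ is a nonzero polynomial in $\lambda$. Small values of $\lambda$ leave $x^\pm$ unchanged.

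(ii) The measure of $\{k\cdot\nabla(\lambda\cdot F)=0\}$ is upper semicontinuous in $(F,\lambda)$. So the set of $F$ for which it is less than $1/n$ for all unit vectors $\lambda$ is open. This set contains the trigonometric polynomials for which $k\cdot\nabla F_1,\ldots,k\cdot\nabla F_m$ are linearly independent, and these are dense.

(iii) Fix $k$, $\chi$ and $n$. The set of $F$ that satisfy the inequalities in (iii) for some $N\ge n$, some $\ep$ and some $P$ of degree at most $N^{1/n}$ is open. It is dense, because for every trigonometric polynomial $P$,
\[
P+e^{-\log^2N}\chi(x)\cos(2\pi Nk\cdot x)\,e_1\to P\quad\mbox{in }C^\infty\mbox{ as }N\to\infty.
\]
\qed

\end{document}
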